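\documentclass[12pt]{article}
\usepackage{tcolorbox}
\tcbset{arc=0mm,colframe=white,colback=black!7.5!white}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Jh}{\hat{\mathbf{J}}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\WW}{\mathbf{W}}
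\newcommand{\I}{\mathbf{I}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Du}{\mathrm{D}\uu}
\newcommand{\Dv}{\mathrm{D}\vv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\td}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dta}{\,\mathrm{d}t'}
\newcommand{\dsi}{\,\mathrm{d}\sigma}
\newcommand{\wto}{\rightharpoonup}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\title{Weak solutions to degenerate viscoelastic phase separation:\\ a proof by a single Galerkin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Brunk and Luk\'a\v{c}ov\'a-Medvid'ov\'a on global weak solutions for viscoelastic phase separation with degenerate mobilities and a singular potential. The solution is obtained in one step, as a limit of solutions of ordinary differential equations. The key observation is that the spectral Galerkin scheme itself satisfies the entropy estimate, once its dimension is large in terms of the regularization parameter. No existence theory for the non-degenerate system is needed, and one argument covers both choices of mobilities. We also correct the hypothesis under which the pure phases occupy a null set, replacing it by a necessary and sufficient one.
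\end{abstract}

\section{Introduction}
When a polymer solution demixes, its two components relax on very different time scales. Tanaka \cite{Tanaka} described this \emph{viscoelastic phase separation} by adding a bulk stress and an elastic stress to the Cahn-Hilliard-Navier-Stokes equations, and Zhou, Zhang and E \cite{ZZE} gave a version with a dissipative energy law. To keep the volume fraction $\phi$ in $[0,1]$ one uses mobilities that vanish in the pure phases, typically together with a logarithmic potential.

Brunk and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite[Theorem 4.1]{BL2} proved that such a model has global weak solutions in two space dimensions. Their proof has two levels. First, a Galerkin limit produces weak solutions for positive mobilities and regular potentials, along the lines of \cite{BL1}. Second, an entropy estimate is derived for these weak solutions by means of a chain rule from \cite{Grun}, and another limit removes the regularization. The case of two different mobilities requires in addition an approximation of the bulk modulus. This strategy goes back to Bernis and Friedman \cite{BF}, Elliott and Garcke \cite{EG} and Gr\"un \cite{Grun}; see \cite{ADG,Boyer} for two-phase flows and \cite{Brunk} for a three-dimensional viscoelastic model without conformation tensor. The reason for the two levels is that the entropy estimate needs a nonlinear function of $\phi$ as a test function, and such a function does not belong to the Galerkin space.

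There are other ways to reach the entropy estimate. Finite difference and finite element schemes do so through specially averaged mobilities \cite{GR,GT,ZB}. For concave mobilities there are variational constructions by minimizing movements \cite{LMS} and, in one dimension, by weighted energy dissipation \cite{MP}, where a shift of the mobility is also tied to the approximation parameter. Gau, Hopf and Liero \cite{GHL} recently applied minimizing movements to a viscoelastic model with a concave mobility and with neither flow nor stress diffusion. These works do not cover the theorem of \cite{BL2}, and we know of no proof of it other than the original one.

The purpose of this paper is to show that \emph{the ordinary Galerkin scheme and one limit suffice}. We test with the projection of the entropy derivative. An elementary compactness argument, Lemma~\ref{lem:proj}, shows that the projection error is absorbed by the entropy dissipation. The same lemma disposes of the projection in the chemical potential. Thus the non-degenerate existence theorem, its limit passage and the chain rule for weak solutions all drop out. Two further choices shorten the argument. We write both mobility regimes in a common form, so that the bulk modulus is never approximated. We also regularize by the shift $m+\delta$, as in \cite{BF}, while keeping the product of the mobility and the second derivative of the convex potential fixed. The approximate potentials and entropies are then monotone in $\delta$, and all statements on the range of $\phi$ follow from one application of monotone convergence. The energy, the entropy and the estimate of the cross-diffusion term are those of \cite{BL2}.

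Sections 2 and 3 describe the model and its weak formulation. The theorem is stated in Section~4, where we also explain three points at which the printed statement in \cite{BL2} has to be corrected or made precise. The proof occupies Sections 5--8.

\section{Mathematical Model}
Let $\Omega\subset\R^2$ be a bounded domain that is convex or of class $C^{1,1}$, with outer normal $\bnu$, and let $\Omega_T=\Omega\times(0,T)$. The unknowns are the volume fraction $\phi$, the bulk stress $q$, the velocity $\uu$ with pressure $p$, and the conformation tensor $\CC$.
\begin{tcolorbox}
\begin{equation}\label{eq:model}
\begin{aligned}
\p_t\phi+\uu\cdot\na\phi&=\di\big(m(\phi)\na\mu-n(\phi)\zz\big),\\
\p_tq+\uu\cdot\na q&=-\frac{q}{\tau(\phi)}+A(\phi)\di\big(\zz-n(\phi)\na\mu\big)+\varepsilon_1\Delta q,\\
\p_t\uu+(\uu\cdot\na)\uu&=\di\big(\eta(\phi)\Du+\TT\big)-\na p+\mu\na\phi,\qquad \di\uu=0,\\
\p_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top-h(\phi)\tr(\CC)\TT+\varepsilon_2\Delta\CC.
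\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent Here $\mu=-c_0\Delta\phi+F'(\phi)$, and throughout the paper
\[
\zz=\na\big(A(\phi)q\big),\qquad \TT=\tr(\CC)\CC-\I,\qquad \Du=\tfrac12\big(\na\uu+(\na\uu)^\top\big).
\]
On $\p\Omega$ we impose $\p_\nu\phi=m(\phi)\p_\nu\mu=\p_\nu q=0$, $\uu=\mathbf 0$ and $\p_\nu\CC=\mathbf 0$.

\subsection{Assumptions}
The following hypotheses cover both degenerate settings of \cite{BL2}.
\begin{Assumptions}\label{ass}\leavevmode
\begin{itemize}
\item The constants $c_0,\varepsilon_1,\varepsilon_2$ are positive. The functions $\tau,h,\eta\in C(\R)$ lie between two positive constants, and $A\in C^1(\R)$ is bounded together with $A'$.
\item The mobility $m\in C^1([0,1])$ is positive on $(0,1)$ and vanishes at $0$ and $1$. It is extended by zero to $\R$.
\item $F=F_1+F_2$, where $F_1\in C^2(0,1)$ is convex, $F_2\in C^2([0,1])$, and $b:=mF_1''$ extends continuously to $[0,1]$.
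\item Either $n=m\le1$ (single degenerate case), or $n=\sqrt m$ and $|A|+|A'|\le cn$ on $(0,1)$ (double degenerate case).
\end{itemize}
\end{Assumptions}
At $0$ and $1$ we define $F_1$ by its limits, which may be $+\infty$. Moving an affine function to $F_2$, we assume $F_1(\frac12)=F_1'(\frac12)=0$. Since the solution will take values in $[0,1]$, we are free to choose the coefficients outside this interval. We extend $b\ge0$ continuously by constants, and $F_2$ to a compactly supported $C^2$ function. In the double degenerate case $A$ and $A'$ vanish at $0$ and $1$, so we may set $A=0$ outside $[0,1]$.

Put $\kappa=\sqrt m$ in the single and $\kappa=1$ in the double degenerate case. The proof uses the last assumption only in the form
\begin{equation}\label{eq:kappa}
\kappa\in C(\R),\qquad 0\le\kappa\le1,\qquad n=\kappa\sqrt m,\qquad \kappa\,\big(|A|+|A'|\big)\le c\sqrt m\quad\text{on }\R.
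\end{equation}
With the convention $1/0=\infty$, the entropy function is
\begin{equation}\label{eq:G}
G(s)=\int_{1/2}^s\frac{s-\sigma}{m(\sigma)}\dsi\in[0,\infty],\qquad s\in\R.
\end{equation}
Thus $G''=1/m$ on $(0,1)$, and $G=\infty$ outside $[0,1]$.

\subsection{Preliminaries}
We write $(\cdot,\cdot)$ for the integral of a scalar product over $\Omega$, $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, and $L^p(X)$ for $L^p(0,T;X)$. Let $V=\{\vv\in H^1_0(\Omega)^2:\di\vv=0\}$, and let $H$ be its closure in $L^2(\Omega)^2$. Coefficients written without an argument are evaluated at $\phi$. We use the following textbook facts.
\begin{itemize}
\item[(P1)] If $v\in H^1(\Omega)$ solves the homogeneous Neumann problem weakly with $\Delta v\in L^2(\Omega)$, then $\norm{v}_{H^2}\le c(\norm{v}_2+\norm{\Delta v}_2)$; see \cite[Section 2.4 and Theorem 3.2.1.3]{Grisvard}.
\item[(P2)] $\norm{v}_4^2\le c\norm{v}_2\norm{v}_{H^1}$ (Ladyzhenskaya), so that $L^\infty(L^2)\cap L^2(H^1)$ embeds into $L^4(\Omega_T)$. Moreover, $\norm{\na\vv}_2^2=2\norm{\Dv}_2^2$ for $\vv\in V$ (Korn).
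\item[(P3)] Let $X_0\subset X\subset X_1$ be continuously embedded Banach spaces, the first embedding being compact. A sequence that is bounded in $L^2(X_0)$, with time derivatives bounded in $L^1(X_1)$, is relatively compact in $L^2(X)$ (Aubin-Lions); see \cite[Corollary 4]{Simon}.
\item[(P4)] If $v\in H^1(\Omega)$, then $\na v=0$ a.e.\ on each level set of $v$, and $\na f(v)=f'(v)\na v$ for every Lipschitz, piecewise $C^1$ function $f$; see \cite[Section 7.4]{GilbargTrudinger}.
\item[(P5)] Let $1\le p\le\infty$, $1<s<\infty$ and $\frac1r=\frac1p+\frac1s<1$. If $f_k$ is bounded in $L^p(\Omega_T)$, $f_k\to f$ a.e., and $g_k\wto g$ in $L^s(\Omega_T)$, then $f_kg_k\wto fg$ in $L^r(\Omega_T)$. Indeed, the products are bounded in $L^r$, and $f_k\to f$ in $L^{s/(s-1)}$ by Vitali's theorem.
\end{itemize}

\section{Weak solution}
As usual for degenerate mobilities, the chemical potential is replaced by the fluxes $\Jh$ and $\J$, which stand for $\sqrt m\,\na\mu$ and $m\na\mu$.

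\begin{Definition}\label{def:weak}
Let $(\phi_0,q_0,\uu_0,\CC_0)\in H^1(\Omega)\times L^2(\Omega)\times H\times L^2(\Omega)^{2\times2}$. A weak solution of \eqref{eq:model} is a tuple $(\phi,q,\J,\uu,\CC)$ with
\begin{gather*}
\phi\in L^\infty(H^1)\cap L^2(H^2),\qquad q,\CC\in L^\infty(L^2)\cap L^2(H^1),\qquad \uu\in L^\infty(H)\cap L^2(V),\\
\phi'\in L^2((H^1)^*),\qquad q',\CC'\in L^{4/3}((H^1)^*),\qquad \uu'\in L^2(V^*),\\
\J=\sqrt m\,\Jh,\qquad \Jh\in L^2(\Omega_T)^2,\qquad \p_\nu\phi=0\text{ on }\p\Omega,
\end{gather*}
which attains the initial data and satisfies the following identities for a.e.\ $t$. For all $\psi,\zeta\in H^1(\Omega)$, $\vv\in V$ and $\BB\in H^1(\Omega)^{2\times2}$,
\begin{align}
&\langle\phi',\psi\rangle+(\uu\cdot\na\phi,\psi)+(\J-n\zz,\na\psi)=0,\label{eq:wphi}\\
&\langle q',\zeta\rangle+(\uu\cdot\na q+q/\tau,\zeta)+\varepsilon_1(\na q,\na\zeta)+\big(\zz-\kappa\Jh,\na(A(\phi)\zeta)\big)=0,\label{eq:wq}\\
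&\langle\uu',\vv\rangle+((\uu\cdot\na)\uu,\vv)+(\eta\Du+\TT,\na\vv)=-c_0(\Delta\phi\na\phi,\vv),\label{eq:wu}\\
&\langle\CC',\BB\rangle+\big((\uu\cdot\na)\CC-(\na\uu)\CC-\CC(\na\uu)^\top+h\tr(\CC)\TT,\BB\big)+\varepsilon_2(\na\CC,\na\BB)=0.\label{eq:wC}
\end{align}
For all $\bxi\in H^1(\Omega)^2$ with $\bxi\cdot\bnu=0$ on $\p\Omega$, and with $mF''=b+mF_2''$,
\begin{equation}\label{eq:wJ}
(\J,\bxi)=c_0\big(\Delta\phi,\di(m(\phi)\bxi)\big)+\big((mF'')(\phi)\na\phi,\bxi\big).
\end{equation}
\end{Definition}
The field $\kappa\Jh$ equals $\J$ in the single and $\Jh$ in the double degenerate case, which gives the two weak formulations in \cite[Sections 3 and 9]{BL2}. The energy and the dissipation density are
\begin{align*}
E&=\int_\Omega\frac{c_0}2|\na\phi|^2+F(\phi)+\frac12q^2+\frac12|\uu|^2+\frac14|\CC|^2\dx,\\
\mathcal D&=|\Jh-\kappa\zz|^2+(1-\kappa^2)|\zz|^2+\frac{q^2}\tau+\varepsilon_1|\na q|^2+\eta|\Du|^2+\frac{\varepsilon_2}2|\na\CC|^2+\frac h2|\tr(\CC)\CC|^2,
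\end{align*}
and the energy inequality reads
\begin{equation}\label{eq:EI}
E(t)+\int_0^t\!\!\int_\Omega\mathcal D\dx\dta\le E(0)+\frac12\int_0^t\!\!\int_\Omega h\tr(\CC)^2\dx\dta.
\end{equation}
The first two terms of $\mathcal D$ add up to $|\Jh|^2-2\kappa\Jh\cdot\zz+|\zz|^2$. This is at least $(|\Jh|-|\zz|)^2$, and it equals $|\Jh-\zz|^2$ for $\kappa=1$. Hence \eqref{eq:EI} implies the energy inequality of \cite{BL2} in each of the two cases.

The elastic terms in the energy balance cancel by a two-dimensional identity familiar from the Peterlin model, cf.~\cite{BL1,LMN}.
\begin{Lemma}\label{lem:matrix}
Let $\bL,\CC\in\R^{2\times2}$ with $\tr\bL=0$, and let $\bS$ and $\WW$ be the symmetric and skew parts of $\CC$. Then $\bL\CC+\CC\bL^\top$ is symmetric, and $(\bL\CC+\CC\bL^\top):\CC=2\tr(\CC)\,\bS:\bL$.
\end{Lemma}
\begin{proof}
Multiplying out gives $\bL\WW+\WW\bL^\top=\tr(\bL)\WW=\mathbf 0$. So the matrix in question is $\bL\bS+\bS\bL^\top$, and its product with $\CC$ is $2\bS^2:\bL$. Now use $\bS^2=\tr(\bS)\bS-\det(\bS)\I$.
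\end{proof}

\section{Main Results}
\begin{tcolorbox}
\begin{Theorem}\label{thm}
Let Assumptions~\ref{ass} hold, let $0<T<\infty$, and let the initial data be as in Definition~\ref{def:weak}, with
\begin{equation}\label{eq:data}
0\le\phi_0\le1,\qquad\int_\Omega F(\phi_0)+G(\phi_0)\dx<\infty.
\end{equation}
Then \eqref{eq:model} has a weak solution such that, for every $t\in[0,T]$,
\begin{itemize}
\item[(i)] $0\le\phi(t)\le1$ a.e.\ in $\Omega$;
\item[(ii)] the energy inequality \eqref{eq:EI} holds, provided the tensor $\CC_0$ is symmetric;
\item[(iii)] $0<\phi(t)<1$ a.e.\ in $\Omega$, provided $G(0)=G(1)=\infty$.
\end{itemize}
The condition in (iii) holds if $m'(0)=m'(1)=0$ and $m'$ is Lipschitz, and also if $m=n^2$ with $n\in C^1([0,1])$. If it fails, there is a $\phi_0$ satisfying \eqref{eq:data} for which no weak solution has $0<\phi<1$ a.e.\ in $\Omega_T$.
\end{Theorem}
\end{tcolorbox}

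\begin{Remark}
This is \cite[Theorem 4.1]{BL2}, with one correction and with two conventions made explicit.
\begin{itemize}
\item In \cite{BL2} the conclusion of (iii) is asserted, for a.e.\ $t$, under the sole condition $m'(0)=m'(1)=0$. The proof there uses that $G$ blows up at $0$ and $1$. This is automatic under the double degenerate assumptions of \cite{BL2}, which include $n\in C^1([0,1])$. In the single degenerate case it is not, and the assertion is false for $m(s)=(s(1-s))^{3/2}$; see Section~\ref{sec:strong}. Theorem~\ref{thm} proves the assertion for every mobility for which it is true.
\item The restriction $\bxi\cdot\bnu=0$ in \eqref{eq:wJ} is that of \cite{EG}. It is not printed in \cite{BL2}, but the integration by parts that turns $\J=m\na\mu$ into \eqref{eq:wJ} requires it. Without it, \eqref{eq:wJ} would impose the extra boundary condition $m(\phi)\Delta\phi=0$, which is not part of the model.
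\item Conformation tensors are symmetric, and the energy law in \cite{BL2} uses this tacitly. Otherwise the energy balance contains an additional term without a sign, even for smooth solutions; see \eqref{eq:energy}. Existence, (i) and (iii) are proved here for arbitrary $\CC_0$.
\end{itemize}
\end{Remark}

\section{Regularized Problem}
For $\delta\in(0,1)$ and $s\in\R$ let
\begin{equation}\label{eq:reg}
m_\delta=m+\delta,\qquad G_\delta(s)=\int_{1/2}^s\frac{s-\sigma}{m_\delta(\sigma)}\dsi,\qquad F_\delta(s)=\int_{1/2}^s\frac{(s-\sigma)\,b(\sigma)}{m_\delta(\sigma)}\dsi+F_2(s).
\end{equation}
Both $G_\delta$ and $F_\delta$ have bounded continuous second derivatives, and
\begin{equation}\label{eq:exact}
m_\delta G_\delta''=1,\qquad m_\delta F_\delta''=b+m_\delta F_2'',\qquad G_\delta\ge0,\qquad F_\delta\ge-c,\qquad F_\delta''\ge-c.
\end{equation}
From now on $c$ denotes constants independent of $\delta$. By monotone convergence,
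\begin{equation}\label{eq:mono}
G_\delta\uparrow G\ \text{ on }\R,\qquad F_\delta\uparrow F\ \text{ on }[0,1]\qquad\text{as }\delta\downarrow0,
\end{equation}
and $F_\delta$ is monotone in $\delta$ on all of $\R$.

Let $X_N$ be spanned by the first $N$ eigenfunctions of the Neumann Laplacian. It contains the constants and is invariant under $\Delta$. By (P1), $X_N\subset H^2(\Omega)\subset W^{1,4}(\Omega)\subset L^\infty(\Omega)$. The $L^2$-projection $P_N$ onto $X_N$ is also orthogonal in $H^1(\Omega)$, converges strongly to the identity in both spaces, and neither $P_N$ nor $I-P_N$ increases $\norm{\na\cdot}_2$. Likewise, let $V_N\subset V$ be spanned by the first $N$ Stokes eigenfunctions, which are orthogonal in both $H$ and $V$.

The following lemma, a compactness argument in the spirit of Ehrling's inequality, is what makes a single limit possible.

\begin{Lemma}\label{lem:proj}
Let $f\in C^1(\R)$ have a bounded derivative and let $\delta>0$. For all sufficiently large $N$,
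\begin{equation}\label{eq:proj}
\norm{\na(I-P_N)f(v)}_2\le\delta\big(1+\norm{\na v}_2\norm{v}_{H^2}\big)\qquad\text{for all }v\in H^2(\Omega).
\end{equation}
\end{Lemma}
\begin{proof}
Let $L=\sup|f'|$. The left-hand side is at most $L\norm{\na v}_2$, so \eqref{eq:proj} holds for every $N$ if $\norm{v}_{H^2}\ge L/\delta$. The remaining $v$ form a relatively compact subset of $H^1(\Omega)$. So do their images $f(v)$, because $v\mapsto f(v)$ is continuous on $H^1(\Omega)$ by dominated convergence. The contractions $I-P_N$ tend to zero pointwise on $H^1(\Omega)$, hence uniformly on compact sets. For large $N$ the left-hand side is therefore at most $\delta$ for all these $v$.
\end{proof}

For each $\delta$ we now fix $N=N(\delta)\ge1/\delta$ so large that \eqref{eq:proj} holds for $f=F_\delta'$ and for $f=G_\delta'$, and that
\begin{equation}\label{eq:init}
\int_\Omega F_\delta(P_N\phi_0)\dx\le\int_\Omega F(\phi_0)\dx+\delta,\qquad\int_\Omega G_\delta(P_N\phi_0)\dx\le\int_\Omega G(\phi_0)\dx+\delta.
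\end{equation}
The latter is possible by \eqref{eq:mono}, since $v\mapsto\int_\Omega F_\delta(v)\dx$ and $v\mapsto\int_\Omega G_\delta(v)\dx$ are continuous on $L^2(\Omega)$.

We omit the index $\delta$ on the approximate solution until Section~\ref{sec:compact}. We seek $\phi(t),q(t)\in X_N$, $\uu(t)\in V_N$ and $\CC(t)\in X_N^{2\times2}$, starting from the $L^2$-projections of the initial data. With
\[
\mu=-c_0\Delta\phi+P_NF_\delta'(\phi)\in X_N,\qquad\Jh=\sqrt{m_\delta}\,\na\mu,\qquad\ba_\phi=\sqrt{m_\delta}\,(\Jh-\kappa\zz)-\phi\uu,
\]
we require \eqref{eq:wq} for $\zeta\in X_N$, \eqref{eq:wC} for $\BB\in X_N^{2\times2}$, and
\begin{align}
(\phi',\psi)+(\ba_\phi,\na\psi)&=0&&\text{for }\psi\in X_N,\label{eq:gphi}\\
(\uu',\vv)+((\uu\cdot\na)\uu,\vv)+(\eta\Du+\TT,\na\vv)&=(\mu\na\phi,\vv)&&\text{for }\vv\in V_N.\label{eq:gu}
\end{align}
This is a system of ordinary differential equations with a continuous right-hand side. By Peano's theorem it has a local $C^1$ solution, which can be continued as long as it stays bounded.

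\section{Energy and Entropy Estimates}
\subsection{Energy}
First test \eqref{eq:wC} with the skew part $\WW$ of $\CC$. By Lemma~\ref{lem:matrix} and $\di\uu=0$,
\[
\frac12\td\norm{\WW}_2^2+\varepsilon_2\norm{\na\WW}_2^2+\int_\Omega h\,|\tr(\CC)\WW|^2\dx=0.
\]
Hence $\int_0^t\norm{\tr(\CC)\WW}_2^2\dta\le c$, and $\WW=\mathbf 0$ if $\CC_0$ is symmetric.

Let $E_\delta$ be the energy with $F_\delta$ in place of $F$. Take $(\psi,\zeta,\vv,\BB)=(\mu,q,\uu,\frac12\CC)$ and add the four equations. Since $\phi'\in X_N$, the time derivatives sum to $\td E_\delta$. The convective terms for $q,\uu,\CC$ vanish, and $-(\phi\uu,\na\mu)=(\mu\na\phi,\uu)$ cancels the capillary force. The cross-diffusion terms give $(\Jh-\kappa\zz,\Jh)+(\zz-\kappa\Jh,\zz)$, which is the integral of the first two terms of $\mathcal D$. By Lemma~\ref{lem:matrix}, the stretching term and $(\TT,\na\uu)$ sum to $(\tr(\CC)\WW,\na\uu)$. Therefore
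\begin{equation}\label{eq:energy}
\td E_\delta+\int_\Omega\mathcal D\dx=\frac12\int_\Omega h\tr(\CC)^2\dx-(\tr(\CC)\WW,\na\uu).
\end{equation}
By the Young and Korn inequalities, the right-hand side is at most
\[
c\norm{\CC}_2^2+c\norm{\tr(\CC)\WW}_2^2+\frac12\int_\Omega\mathcal D\dx.
\]
Moreover $\norm{\CC}_2^2\le4E_\delta+c$, and $E_\delta(0)\le E(0)+\delta$ by \eqref{eq:init}, where $E(0)$ is the energy of the given data. The mean of $\phi$ is conserved, as $\psi=1$ shows. By the Gronwall and Poincar\'e inequalities the solution thus exists on $[0,T]$, and
\begin{equation}\label{eq:est1}
\norm{\phi}_{L^\infty(H^1)}+\norm{(q,\uu,\CC)}_{L^\infty(L^2)\cap L^2(H^1)}+\norm{\Jh-\kappa\zz}_{L^2(\Omega_T)}+\norm{\ba_\phi}_{L^2(\Omega_T)}\le c.
\end{equation}
The bound on $\ba_\phi$ follows from the other three, because $\phi$ and $\uu$ are bounded in $L^4(\Omega_T)$ by (P2).

\subsection{Entropy}
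Take $\psi=P_NG_\delta'(\phi)$ in \eqref{eq:gphi}. Since $\phi'\in X_N$,
\begin{equation}\label{eq:entropy}
\td\int_\Omega G_\delta(\phi)\dx+\big(\ba_\phi,\na G_\delta'(\phi)\big)=\big(\ba_\phi,\na(I-P_N)G_\delta'(\phi)\big).
\end{equation}
By (P1) and \eqref{eq:est1} we have $\norm{\na\phi}_2\le c$ and $\norm{\phi}_{H^2}\le c(1+\norm{\Delta\phi}_2)$. So \eqref{eq:proj} bounds the right-hand side of \eqref{eq:entropy} by $c\norm{\ba_\phi}_2(1+\norm{\Delta\phi}_2)$.

On the left, $\phi\na G_\delta'(\phi)=\na\big(\phi G_\delta'(\phi)-G_\delta(\phi)\big)$ is orthogonal to $\uu$, and $\na G_\delta'(\phi)=\na\phi/m_\delta$. Hence
\[
\big(\ba_\phi,\na G_\delta'(\phi)\big)=(\na\mu,\na\phi)-\big(\kappa m_\delta^{-1/2}\zz,\na\phi\big).
\]
As $\Delta\phi\in X_N$, the projection in $\mu$ drops out of the first term:
\[
(\na\mu,\na\phi)=-(\mu,\Delta\phi)=c_0\norm{\Delta\phi}_2^2+(F_\delta''(\phi)\na\phi,\na\phi)\ge c_0\norm{\Delta\phi}_2^2-c.
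\]
For the second term we insert $\zz=A\na q+A'q\na\phi$ and use \eqref{eq:kappa}, (P2) and \eqref{eq:est1}:
\[
\big|\big(\kappa m_\delta^{-1/2}\zz,\na\phi\big)\big|\le c\big(\norm{\na q}_2\norm{\na\phi}_2+\norm{q}_2\norm{\na\phi}_4^2\big)\le c\big(1+\norm{\na q}_2+\norm{\Delta\phi}_2\big).
\]
Young's inequality now turns \eqref{eq:entropy} into
\[
\td\int_\Omega G_\delta(\phi)\dx+\frac{c_0}2\norm{\Delta\phi}_2^2\le c\big(1+\norm{\na q}_2^2+\norm{\ba_\phi}_2^2\big).
\]
Integrating in time and using \eqref{eq:init} and \eqref{eq:est1}, we arrive at
\begin{equation}\label{eq:est2}
\sup_{t\in[0,T]}\int_\Omega G_\delta(\phi(t))\dx+\norm{\phi}_{L^2(H^2)}\le c.
\end{equation}
By (P2), $\phi,\na\phi,q,\uu,\CC$ are now bounded in $L^4(\Omega_T)$. Thus $\TT$ and $\zz$ are bounded in $L^2(\Omega_T)$, and so is $\Jh$ by \eqref{eq:est1}. Finally, \eqref{eq:proj} shows that the projection error in the chemical potential is small:
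\begin{equation}\label{eq:r}
\rr:=\na(I-P_N)F_\delta'(\phi)\qquad\text{satisfies}\qquad\norm{\rr}_{L^2(\Omega_T)}\le c\delta.
\end{equation}

\subsection{Compactness}\label{sec:compact}
For $\vv\in V$, integration by parts gives $-(\Delta\phi\na\phi,\vv)=(\na\phi\otimes\na\phi,\na\vv)$ and $(F_\delta'(\phi)\na\phi,\vv)=0$. Writing $\mu=-c_0\Delta\phi+F_\delta'(\phi)-(I-P_N)F_\delta'(\phi)$, we obtain
\[
(\mu\na\phi,\vv)=c_0(\na\phi\otimes\na\phi,\na\vv)+(\phi\rr,\vv).
\]
So the Galerkin equation for each $y\in\{\phi,q,\uu,\CC\}$ has the form
\begin{equation}\label{eq:form}
\langle y',w\rangle+(\ba_y,\na w)+(g_y,w)=0,
\end{equation}
where
\begin{equation}\label{eq:table}
\begin{aligned}
\ba_\phi&=\sqrt{m_\delta}\,(\Jh-\kappa\zz)-\phi\uu,&\quad g_\phi&=0,\\
\ba_q&=\varepsilon_1\na q+A(\zz-\kappa\Jh),& g_q&=\uu\cdot\na q+q/\tau+A'\na\phi\cdot(\zz-\kappa\Jh),\\
\ba_\uu&=\eta\Du+\TT-\uu\otimes\uu-c_0\na\phi\otimes\na\phi,& g_\uu&=-\phi\rr,\\
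\ba_\CC&=\varepsilon_2\na\CC,& g_\CC&=(\uu\cdot\na)\CC-(\na\uu)\CC-\CC(\na\uu)^\top\\
&&&\qquad+h\tr(\CC)\TT.
\end{aligned}
\end{equation}
Every $\ba_y$ is bounded in $L^2(\Omega_T)$. Every term of $g_y$ is a bounded coefficient times a factor bounded in $L^4(\Omega_T)$ times a factor bounded in $L^2(\Omega_T)$, so $g_y$ is bounded in $L^{4/3}(\Omega_T)$.

Let $Y=V$ for $y=\uu$ and $Y=H^1$ otherwise. The number $(y',w)$ does not change if $w\in Y$ is replaced by its Galerkin projection, and this projection is a contraction on $Y\subset L^4$. Hence $\norm{y'}_{Y^*}\le c(\norm{\ba_y}_2+\norm{g_y}_{4/3})$, and $y$ is bounded in $W^{1,4/3}(0,T;Y^*)$.

We restore the index $\delta$ and apply (P3), with $H^2\subset H^1\subset(H^1)^*$ for $\phi_\delta$, with $V\subset H\subset V^*$ for $\uu_\delta$, and with $H^1\subset L^2\subset(H^1)^*$ for $q_\delta$ and $\CC_\delta$. Along a sequence $\delta\to0$, the approximate solutions converge weakly or weakly-$*$ in all the spaces above, and
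\begin{equation}\label{eq:conv}
\begin{aligned}
(\phi_\delta,\na\phi_\delta,q_\delta,\uu_\delta,\CC_\delta)&\to(\phi,\na\phi,q,\uu,\CC)&&\text{a.e.\ and weakly in }L^4(\Omega_T),\\
(\Delta\phi_\delta,\na q_\delta,\na\uu_\delta,\na\CC_\delta,\Jh_\delta,\rr_\delta)&\wto(\Delta\phi,\na q,\na\uu,\na\CC,\Jh,\mathbf 0)&&\text{in }L^2(\Omega_T).
\end{aligned}
\end{equation}
This defines $\Jh$, and we set $\J=\sqrt{m(\phi)}\,\Jh$. The condition $\p_\nu\phi=0$ is preserved by weak convergence in $L^2(H^2)$. Evaluation at a fixed time is a bounded linear map from $W^{1,4/3}(0,T;Y^*)$ to $Y^*$. Together with \eqref{eq:est1} this gives, for every $t\in[0,T]$,
\begin{equation}\label{eq:convt}
\begin{gathered}
\phi_\delta(t)\to\phi(t)\quad\text{weakly in }H^1(\Omega)\text{ and strongly in }L^2(\Omega),\\
(q_\delta,\uu_\delta,\CC_\delta)(t)\wto(q,\uu,\CC)(t)\quad\text{in }L^2(\Omega).
\end{gathered}
\end{equation}
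For $t=0$ it shows that the initial data are attained.

\section{$L^\infty$-estimate for the phase variable}\label{sec:bound}
Fix $t\in[0,T]$ and $\gamma\in(0,1)$. Since $G_\gamma\le G_\delta$ for $\delta\le\gamma$, \eqref{eq:convt} and \eqref{eq:est2} yield
\[
\int_\Omega G_\gamma(\phi(t))\dx=\lim_{\delta\to0}\int_\Omega G_\gamma(\phi_\delta(t))\dx\le\liminf_{\delta\to0}\int_\Omega G_\delta(\phi_\delta(t))\dx\le c.
\]
Letting $\gamma\downarrow0$, we obtain from \eqref{eq:mono}
\begin{equation}\label{eq:Gbound}
\int_\Omega G(\phi(t))\dx\le c.
\end{equation}
As $G=\infty$ outside $[0,1]$, this proves (i). With (i) at hand, the same argument applies to $F_\gamma$ and gives
\begin{equation}\label{eq:Flsc}
\int_\Omega F(\phi(t))\dx\le\liminf_{\delta\to0}\int_\Omega F_\delta(\phi_\delta(t))\dx.
\end{equation}

\section{Limiting process}
The coefficient $\sqrt{m_\delta(\phi_\delta)}$, and any bounded continuous function of $\phi_\delta$, is uniformly bounded and converges a.e. By (P5), such factors preserve weak convergence in $L^s(\Omega_T)$ for $1<s<\infty$. Also by (P5), a product of two quantities from the first line of \eqref{eq:conv} converges weakly in $L^2(\Omega_T)$, and the product of one of them with a weakly $L^2$-convergent sequence converges weakly in $L^{4/3}(\Omega_T)$. In each case the limit is the product of the limits.

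\subsection{Evolution equations}
These rules give first $\zz_\delta\wto\zz=\na(A(\phi)q)$ and $\TT_\delta\wto\TT$ in $L^2(\Omega_T)$. They then show that every $\ba_y$ in \eqref{eq:table} converges weakly in $L^2(\Omega_T)$ and every $g_y$ weakly in $L^{4/3}(\Omega_T)$. The limits are the same expressions in the limit functions, with $m$ in place of $m_\delta$ and $\rr=\mathbf 0$.

Since $N(\delta)\to\infty$, the limit satisfies \eqref{eq:form} for a.e.\ $t$ and each of the countably many basis functions $w$, and by density for all $w\in Y$. In view of $n=\kappa\sqrt m$, these are the equations \eqref{eq:wphi}--\eqref{eq:wC}, with the convective terms of $\phi$ and $\uu$ and the capillary term integrated by parts. In the limit $g_\phi$ and $g_\uu$ vanish, so $\phi'\in L^2((H^1)^*)$ and $\uu'\in L^2(V^*)$.

\subsection{Cahn-Hilliard flux}
We have $\na\mu_\delta=-c_0\na\Delta\phi_\delta+F_\delta''(\phi_\delta)\na\phi_\delta-\rr_\delta$, where $\Delta\phi_\delta\in X_N$. Let $\bxi\in H^1(\Omega)^2$ with $\bxi\cdot\bnu=0$. We multiply by $m_\delta(\phi_\delta)\bxi\in H^1(\Omega)^2$, integrate by parts and use \eqref{eq:exact}:
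\begin{equation}\label{eq:gJ}
\begin{aligned}
\big(\sqrt{m_\delta(\phi_\delta)}\,\Jh_\delta,\bxi\big)&=c_0\big(\Delta\phi_\delta,\,m_\delta(\phi_\delta)\di\bxi+\na m(\phi_\delta)\cdot\bxi\big)\\
&\quad+\big((b+m_\delta F_2'')(\phi_\delta)\na\phi_\delta-m_\delta(\phi_\delta)\rr_\delta,\,\bxi\big).
\end{aligned}
\end{equation}
The rules above cover every term except the one with $\na m(\phi_\delta)=m'(\phi_\delta)\na\phi_\delta$, because $m'$ may jump at $0$ and $1$. Here we argue as in \cite{EG}. On $\{0<\phi<1\}$, continuity of $m'$ gives $\na m(\phi_\delta)\to\na m(\phi)$ a.e. On $\{\phi\in\{0,1\}\}$ we have $\na\phi=\na m(\phi)=\mathbf 0$ a.e.\ by (P4), and $|\na m(\phi_\delta)|\le c|\na\phi_\delta|\to0$. Thus $\na m(\phi_\delta)\to\na m(\phi)$ a.e.\ in $\Omega_T$. This sequence is bounded in $L^4(\Omega_T)$, so (P5) applies to its product with $\Delta\phi_\delta$.

Both sides of \eqref{eq:gJ} therefore converge weakly in $L^{4/3}(0,T)$ to those of \eqref{eq:wJ}. The exceptional set of times can be chosen independently of $\bxi$, since $H^1(\Omega)^2$ is separable. Hence $(\phi,q,\J,\uu,\CC)$ is a weak solution.

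\subsection{Stronger degeneracy}\label{sec:strong}
If $G(0)=G(1)=\infty$, then (iii) is immediate from \eqref{eq:Gbound}. By \eqref{eq:G},
\[
G(0)=\int_0^{1/2}\frac{\sigma}{m(\sigma)}\dsi,\qquad G(1)=\int_{1/2}^1\frac{1-\sigma}{m(\sigma)}\dsi.
\]
Each of the two sufficient conditions in Theorem~\ref{thm} gives $m(s)\le cs^2(1-s)^2$, and then both integrals diverge.

Conversely, suppose $G(0)<\infty$. Since $0\le F_1\le G\max b$ on $(0,1)$, also $F(0)<\infty$, so $\phi_0\equiv0$ satisfies \eqref{eq:data}. Taking $\psi=1$ in \eqref{eq:wphi}, we see that every weak solution with this datum has mean zero at all times. It cannot be positive a.e. If $G(1)<\infty$, take $\phi_0\equiv1$ instead. In particular this applies to $m(s)=n(s)=(s(1-s))^{3/2}$ and $F=0$, although $m\in C^1([0,1])$ and $m'(0)=m'(1)=0$.

\subsection{Limit in the energy inequality}
Let $\CC_0$ be symmetric. Then $\WW_\delta=\mathbf 0$, and integrating \eqref{eq:energy} gives
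\[
E_\delta(t)+\int_0^t\!\!\int_\Omega\mathcal D_\delta\dx\dta\le E(0)+\delta+\frac12\int_0^t\!\!\int_\Omega h(\phi_\delta)\tr(\CC_\delta)^2\dx\dta,
\]
where $\mathcal D_\delta$ is the dissipation density of the approximate solution. The last integrand converges weakly in $L^2(\Omega_T)$, so the right-hand side tends to that of \eqref{eq:EI}. By \eqref{eq:convt} and \eqref{eq:Flsc}, $E(t)\le\liminf E_\delta(t)$. Finally, $\mathcal D$ is the sum of the squares of
\[
\Jh-\kappa\zz,\quad\sqrt{1-\kappa^2}\,\zz,\quad q/\sqrt\tau,\quad\sqrt{\varepsilon_1}\,\na q,\quad\sqrt\eta\,\Du,\quad\sqrt{\varepsilon_2/2}\,\na\CC,\quad\sqrt{h/2}\,\tr(\CC)\CC,
\]
and each of these is the weak $L^2(\Omega_T)$-limit of its approximate counterpart. Weak lower semicontinuity of the norm yields \eqref{eq:EI}. This proves (ii) and completes the proof of Theorem~\ref{thm}.\qed

\section{Conclusion}
The degenerate system \eqref{eq:model} can be solved directly from its Galerkin approximation, using only the facts (P1)--(P5) and standard real and functional analysis. Lemma~\ref{lem:proj} takes the place of the intermediate existence theory. Applied to $G_\delta'$ it gives the entropy estimate for ordinary differential equations, and applied to $F_\delta'$ it identifies the flux and the capillary force in the limit. The lemma does not involve the viscoelastic structure, so it may also shorten existence proofs for other Cahn-Hilliard systems with degenerate mobility.

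\end{document}
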